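\documentclass[a4paper,11pt]{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=red}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\om}{\omega}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\oi}[1]{\mathopen{]}#1\mathclose{[}}
\DeclareMathOperator{\area}{area}

\title[Escape probabilities and holonomy in the quarter plane]{Escape probabilities and the holonomy of functions counting walks in the quarter plane}
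\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $Q(x,y;z)$ count the walks in the quarter plane with steps in a set $\cS\subset\{-1,0,1\}^2$, by endpoint and length. For the $51$ non-singular models with infinite group, Kurkova and Raschel proved that $x\mapsto Q(x,0;z)$ and $y\mapsto Q(0,y;z)$ are holonomic for $z$ in a dense subset of $\oi{0,1/|\cS|}$, and non-holonomic for $z$ in its complement, which is dense too. A short and self-contained proof of this theorem is given, with no distinction between models. The monodromy of both functions around a real oval of the kernel curve is an elliptic function. On one arc of the oval it equals $xy$ times the probability that a random walk with positive drift never leaves the quarter plane, and this forces it to have a pole. The density of the two sets comes from the rationality of the areas of two polygons.

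\medskip

\noindent{\sc Keywords.} Walks in the quarter plane; holonomy; group of the walk; elliptic functions; escape probability

\medskip

\noindent{\sc AMS 2020 Subject Classification:} primary 05A15; secondary 30D05, 60G50
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

Lattice walks confined to a quadrant are simple to define, yet the nature of their generating functions depends delicately on the allowed steps. Given $\cS\subset\{-1,0,1\}^2\setminus\{(0,0)\}$, write $q(i,j;n)$ for the number of walks from $(0,0)$ to $(i,j)$ that take $n$ steps in $\cS$ and stay in $\ZZ_+^2$, and put
\begin{equation*}
 Q(x,y;z)=\sum_{i,j,n\geq0}q(i,j;n)x^iy^jz^n .
\end{equation*}
We are concerned with the holonomy of the sections $x\mapsto Q(x,0;z)$ and $y\mapsto Q(0,y;z)$ for fixed $z$. A function of one variable is \emph{holonomic} if it solves a non-trivial linear differential equation with polynomial coefficients.

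Two objects govern the problem. One is the \emph{kernel}
\begin{equation*}
 K(x,y;z)=xy[zS(x,y)-1],\qquad S(x,y)=\sum_{(i,j)\in\cS}x^iy^j.
\end{equation*}
The other is the \emph{group of the walk} $\langle\xi,\eta\rangle$, whose generators are the birational involutions
\begin{equation*}
 \xi(x,y)=\Bigg(x,\frac{\sum_{(i,-1)\in\cS}x^i}{y\sum_{(i,1)\in\cS}x^i}\Bigg),\qquad
 \eta(x,y)=\Bigg(\frac{\sum_{(-1,j)\in\cS}y^j}{x\sum_{(1,j)\in\cS}y^j},y\Bigg).
\end{equation*}
A model is \emph{non-singular} if $\cS$ lies in no closed half-plane bounded by a line through the origin.

Bousquet-M\'elou and Mishna \cite{BMM} reduced the classification to $79$ models. The $23$ models with finite group have a holonomic series $Q$ \cite{BK,BMM}, and the $5$ singular ones do not \cite{MM,MR}. The other $51$ are non-singular and have an infinite group. For them, Kurkova and Raschel obtained the following result, of which this article gives a new proof.

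\begin{thm}[{\cite[Theorem 1]{KR}}]
\label{thm:main}
Let $\cS$ be non-singular with infinite group. There is a set $\cH\subset\oi{0,1/|\cS|}$ such that $\cH$ and its complement are both dense in $\oi{0,1/|\cS|}$, and:
\begin{enumerate}[label={\rm(\roman*)}]
\item if $z\in\cH$, both $x\mapsto Q(x,0;z)$ and $y\mapsto Q(0,y;z)$ are holonomic;
\item if $z\in\oi{0,1/|\cS|}\setminus\cH$, neither of them is holonomic.
\end{enumerate}
\end{thm}

Since specializing variables preserves holonomy, the trivariate series $Q$ is then non-holonomic, as was conjectured in \cite{BMM}.

The proof in \cite{KR} has three parts. First, following Malyshev's method \cite[Chapter 3]{FIM}, the curve $\{K=0\}$ is uniformized by Weierstrass functions with periods $\om_1,\om_2$, so that $\eta\xi$ becomes a shift by some $\om_3$, and the two sections are continued to the universal covering. Second, they are shown to be holonomic exactly when $\om_2/\om_3$ is rational; the irrational case requires following their poles through eight classes of models. Third, $\om_2/\om_3$ is shown to vary with $z$, by expanding elliptic integrals model by model.

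The work closest to ours is that of Elvey Price \cite{EP}, who made the second part uniform. He observed that the increment of a continued section over the period $\om_2$ is elliptic with periods $\om_1,\om_3$, and that for irrational $\om_2/\om_3$ a single pole of this increment rules out holonomy. We use this idea. In \cite{EP} it rests on the uniformization and the description of the domains $\{|x|<1\}$ and $\{|y|<1\}$ given in \cite{DR}, and the case of an increment without poles is excluded by a separate lemma, stating that the sections are not rational. Other non-holonomy results treat $z$ as a variable or as a transcendental number. They are based on the asymptotics of excursions \cite{BRS}, on difference Galois theory \cite{DHRS}, on a study of the periods as functions of $z$ \cite{DEPR}, or on a non-Archimedean uniformization \cite{Ha}.

Our proof shortens all three parts. We parametrize the curve by a Hamiltonian flow on its positive real oval, and argue as follows.
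\begin{enumerate}[label={\rm(\alph*)}]
\item The continuation is obtained by descent: if some radius of meromorphy were finite, another one would be smaller by a fixed $\varepsilon$. We need neither the branch points nor the shape of the domains $\{|x|<1\}$ and $\{|y|<1\}$.
\item On an arc of the oval, the increment is $xy$ times a positive escape probability. Being odd about one point, it is not constant, and so it has a pole. No pole has to be located, and there is no rational case to exclude.
\item If $\om_3/\om_2$ were constant, it would be twice the ratio of the areas of two rational polygons. No elliptic integral has to be expanded.
\end{enumerate}
The proof uses only textbook facts on differential equations and elliptic functions, and the law of large numbers. It quotes no result on walks in the quarter plane.

Several ingredients are known. The change of measure behind (b) is Cram\'er's, and the same arc and escape probabilities occur in the description of the Martin boundary by Ignatiouk-Robert and Loree \cite{IL}; escape probabilities also appear in a non-rationality problem in \cite{GR}. Hamiltonian flows are a usual tool for integrable maps such as $\eta\xi$ \cite{BC,Du}, and the relation between rotation numbers and areas can be found in \cite{NZ}. The plan of combining analyticity with a rational limit at $z=0$ is that of \cite{KR}. Our treatment of rational $\om_2/\om_3$ is a variant of the classical one \cite[Chapter 4]{FIM}, \cite{FR}.

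In Section~\ref{sec:curve} we parametrize the curve. In Section~\ref{sec:lifting} we lift the two sections to the real line, and in Section~\ref{sec:continuation} we continue them to $\CC$. Section~\ref{sec:nature} determines their nature in terms of $\om_2/\om_3$. Section~\ref{sec:infinite}, the only one in which the group is assumed infinite, completes the proof of Theorem~\ref{thm:main}.

\section{Parametrization of the kernel curve}
\label{sec:curve}

From now on $\cS$ is non-singular. Until Section~\ref{sec:infinite}, $z\in\oi{0,1/|\cS|}$ is fixed and omitted from the notation.

\subsection{Kernel and its small root}
Write
\begin{equation*}
 K(x,y)=a(x)y^2+b(x)y+c(x),\qquad d=b^2-4ac.
\end{equation*}
The polynomials $a$ and $c$ are non-zero, and $\deg d\leq4$. Fix $\theta\in\oi{0,1}$ with $z|\cS|<\theta^2$. Then
\begin{equation}
\label{eq:small}
 |zS(x,y)|<1\qquad\text{whenever }|x|,|y|\in[\theta,1],
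\end{equation}
that is, $|K(x,y)+xy|<|xy|$. Rouch\'e's theorem on the circle $|y|=\theta$ gives the following.

\begin{lem}
\label{lem:root}
If $\theta\leq|x|\leq1$, then $K(x,\cdot)$ has exactly one root $Y(x)$ in the disc $|y|<\theta$, and this root is simple. The same holds with $x$ and $y$ exchanged.
\end{lem}

\subsection{Real oval}
For $(u,v)\in\RR^2$ let
\begin{equation*}
 L(u,v)=\ln S(e^u,e^v),\qquad N(u,v)=\max_{(i,j)\in\cS}(iu+jv),
\end{equation*}
so that
\begin{equation}
\label{eq:LN}
 N\leq L\leq N+\ln|\cS|.
\end{equation}
The gradient $(L_u,L_v)$ and the Hessian of $L$ are the mean and the covariance matrix of the probability distribution
\begin{equation}
\label{eq:law}
 p_{i,j}=e^{iu+jv}/S(e^u,e^v),\qquad (i,j)\in\cS.
\end{equation}
By non-singularity, $N>0$ away from the origin and $\cS$ lies on no line. Hence $L$ tends to infinity at infinity, and its Hessian is positive definite. As $T=\ln(1/z)$ exceeds $L(0,0)$, the level set $\{L=T\}$ is a smooth, closed, strictly convex curve with outer normal $\nabla L\neq0$. We call it the \emph{oval}.

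Let $(u(\om),v(\om))$ be the solution of
\begin{equation}
\label{eq:flow}
 \dot u=-L_v,\qquad \dot v=L_u
\end{equation}
that starts from the leftmost point of the oval; dots denote derivatives in $\om$. It runs counterclockwise around the oval. Let $\om_2$ be its least period, and let $\om_3/2$ be the first positive time at which it reaches the lowest point.

The functions $x(\om)=e^{u(\om)}$ and $y(\om)=e^{v(\om)}$ satisfy $K(x,y)=0$, and \eqref{eq:flow} becomes
\begin{equation}
\label{eq:system}
 (\dot x,\dot y)=V(x,y),\qquad V=(-\partial_yK,\partial_xK).
\end{equation}
Thus $\dot x=-2a(x)y-b(x)$, whence
\begin{equation}
\label{eq:quartic}
 \dot x^2=d(x),\qquad \ddot x=d'(x)/2,
\end{equation}
and $y$ satisfies equations of the same form. Since $\dot x(0)=\dot y(\om_3/2)=0$, uniqueness for the second order equations yields
\begin{equation}
\label{eq:sym}
 x(-\om)=x(\om),\qquad y(\om_3-\om)=y(\om).
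\end{equation}
With periodicity this gives $\dot x(\om_2/2)=\dot y([\om_2+\om_3]/2)=0$. The leftmost, lowest, rightmost and highest points of the oval are therefore reached at the times
\begin{equation*}
 0<\om_3/2<\om_2/2<[\om_2+\om_3]/2.
\end{equation*}
Consequently, modulo $\om_2$,
\begin{align}
 L_u<0\text{ and }L_v<0&\iff\om\in\oi{0,\om_3/2},\label{eq:negative}\\
 L_u>0\text{ and }L_v>0&\iff\om\in J=\oi{\om_2/2,[\om_2+\om_3]/2}.\label{eq:positive}
\end{align}

As $\dot x$ is odd, the numbers
\begin{equation}
\label{eq:roots}
 y(\pm\om)=\frac{-b(x(\om))\mp\dot x(\om)}{2a(x(\om))}
\end{equation}
are the two roots of $K(x(\om),\cdot)$. Their product is $c/a$, so $\xi$ acts on the points $(x(\om),y(\om))$ by $\om\mapsto-\om$. Likewise $x(\om)$ and $x(\om_3-\om)$ are the two roots of $K(\cdot,y(\om))$, and $\eta$ acts by $\om\mapsto\om_3-\om$. Hence
\begin{equation}
\label{eq:shift}
 \eta\xi(x(\om),y(\om))=(x(\om+\om_3),y(\om+\om_3)).
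\end{equation}

Finally, $(\ln\theta,\ln\theta)$ lies inside the oval, by \eqref{eq:small}. The point of the oval directly below it is reached at a time $\om_0$ such that
\begin{equation}
\label{eq:base}
 0<\om_0<\om_2/2,\qquad x(\om_0)=\theta,\qquad y(\om_0)=Y(\theta).
\end{equation}

\subsection{Complex time and the period $\om_1$}

\begin{prop}
\label{prop:elliptic}
The functions $x$ and $y$ extend meromorphically to $\CC$, and have a common period $\om_1\in\ii\RR\setminus\{0\}$. There is a path from $\om_0$ to $\om_0+\om_1$ along which $|x|=\theta$.
\end{prop}

\begin{proof}
The meromorphy of solutions of \eqref{eq:quartic} is classical, and we recall the reason. Suppose that $x$ is meromorphic in the disc $|\om|<R$. At any point of this disc, one of $w=x$ and $w=1/x$ has modulus at most $1$. It satisfies $\dot w^2=f(w)$ and $\ddot w=f'(w)/2$, where $f(w)$ is the polynomial $d(w)$ or $w^4d(1/w)$. The initial data $(w,\dot w)$ thus lie in a fixed compact set, and Cauchy's existence theorem extends $w$ to a disc of fixed radius $\delta$ around that point. Two such discs that overlap also overlap within $|\om|<R$, so the extensions of $x$ agree. Hence $x$ is meromorphic for $|\om|<R+\delta$, and by iteration on $\CC$. So is $y$, by \eqref{eq:roots}.

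Let $s(t)=\theta e^{\ii t}$ for $0\leq t\leq2\pi$, and define a path $\gamma$ by
\begin{equation*}
 \gamma(0)=\om_0,\qquad \gamma'(t)=-\frac{s'(t)}{\partial_yK(s(t),Y(s(t)))}.
\end{equation*}
The denominator does not vanish, by Lemma~\ref{lem:root}. Both $Z=(s,Y\circ s)$ and $Z=(x\circ\gamma,y\circ\gamma)$ solve $Z'=\gamma'V(Z)$. They agree at $t=0$ by \eqref{eq:base}, hence for all $t$. In particular $(x,y)$ takes the same value at both ends of $\gamma$, and by uniqueness for \eqref{eq:system}, $\om_1=\gamma(2\pi)-\om_0$ is a period. The residue theorem and \eqref{eq:small} give
\begin{equation*}
 \om_1=\frac1{2\pi\ii}\oint_{|x|=\theta}\oint_{|y|=\theta}\frac{\dd y\,\dd x}{xy[1-zS(x,y)]}
 =2\pi\ii\sum_{n\geq0}e_nz^n,
\end{equation*}
where $e_n\geq0$ is the constant term of $S^n$. As $e_0=1$, the last sum is positive.
\end{proof}

The identity $K(x,y)=0$ and Equations \eqref{eq:sym} and \eqref{eq:roots} persist on $\CC$. We write $\Lambda=\om_1\ZZ+\om_2\ZZ$.

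\section{Lifting of $x\mapsto Q(x,0)$ and $y\mapsto Q(0,y)$ to the real line}
\label{sec:lifting}

\subsection{Exit paths}
Put
\begin{equation*}
 A(x)=K(x,0)Q(x,0),\qquad B(y)=K(0,y)Q(0,y)-K(0,0)Q(0,0).
\end{equation*}
Since $K(x,0)$ and $K(0,y)$ are non-zero polynomials, it is enough to study the holonomy of $A$ and $B$.

An \emph{exit path} is a walk from the origin whose last point is its only point outside $\ZZ_+^2$. Give it the weight $z^nx^{i+1}y^{j+1}$ if it has length $n$ and ends at $(i,j)$. Then $A(x)$ is the total weight of the exit paths with $j=-1$, and $B(y)$ is that of the others. In particular $A$ and $B$ have non-negative coefficients.

Adding a step to a walk in $\ZZ_+^2$ produces either a non-empty walk in $\ZZ_+^2$ or an exit path. So $xyzSQ=xy(Q-1)+A+B$, which is the functional equation $KQ=A+B-xy$ of \cite{BMM}. There are at most $|\cS|^n$ walks of length $n$, so all these series converge for $|x|,|y|\leq1$. Therefore
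\begin{equation}
\label{eq:functional}
 A(x)+B(y)=xy\qquad\text{if }K(x,y)=0,\ |x|<1,\ |y|<1.
\end{equation}

\subsection{Escape probability}
The next lemma shows that the equality in \eqref{eq:functional} fails on a part of the oval. This failure is the source of non-holonomy.

\begin{lem}
\label{lem:escape}
For every real $\om$, the series $A(x(\om))$ and $B(y(\om))$ converge. For $\om\in J$,
\begin{equation*}
 A(x(\om))+B(y(\om))<x(\om)y(\om).
\end{equation*}
\end{lem}

\begin{proof}
Write $x=x(\om)$ and $y=y(\om)$. Consider the random walk from the origin whose independent steps have the distribution \eqref{eq:law}, which on the oval reads $p_{i,j}=zx^iy^j$. It follows a given path of length $n$ ending at $(i,j)$ with probability $z^nx^iy^j$. Summing over exit paths, we get
\begin{equation*}
 \frac{A(x)+B(y)}{xy}=\mathbf{P}[\text{the random walk leaves }\ZZ_+^2]\leq1.
\end{equation*}

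If $\om\in J$, both coordinates of the mean step are positive, by \eqref{eq:positive}. By the strong law of large numbers there is an integer $m\geq1$ such that, with positive probability, both coordinates of the walk stay above $-m$ forever. By the Markov property, it remains to find a walk in $\ZZ_+^2$ from the origin to a point with both coordinates at least $m$. By non-singularity, $\cS$ contains a step $(i,j)$ with $i+j>0$. Up to exchanging the coordinates, it is $(1,j)$ with $j\geq0$. There is also a step of the form $(i',1)$. Take the first one $2m$ times, and then the second one $m$ times.
\end{proof}

The maxima of $x$ and $y$ on $\RR$ are attained only at $\om_2/2$ and $[\om_2+\om_3]/2$ modulo $\om_2$, respectively. By Lemma~\ref{lem:escape}, $A\circ x$ and $B\circ y$ are thus real-analytic on the respective intervals
\begin{equation*}
 I_x=\oi{-\om_2/2,\om_2/2},\qquad I_y=\om_3/2+I_x.
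\end{equation*}
Since $0<\om_3<\om_2$, we have
\begin{equation}
\label{eq:intervals}
 \om_0\in I_x\cap I_y,\qquad J\subset I_y,\qquad J-\om_2\subset I_x.
\end{equation}

\section{Meromorphic continuation of $x\mapsto Q(x,0)$ and $y\mapsto Q(0,y)$}
\label{sec:continuation}

\subsection{Continuation to the complex plane}

\begin{thm}
\label{thm:continuation}
The functions $A\circ x$ on $I_x$ and $B\circ y$ on $I_y$ extend to meromorphic functions $r_x$ and $r_y$ on $\CC$. These are $\om_1$-periodic and satisfy
\begin{gather}
 r_x(\om)+r_y(\om)=x(\om)y(\om),\label{eq:sum}\\
 r_x(-\om)=r_x(\om),\qquad r_y(\om_3-\om)=r_y(\om).\label{eq:rsym}
\end{gather}
\end{thm}

The proof rests on a lemma, in which $U_x=\{\om\in\CC:|x(\om)|<1\}$ and $U_y=\{\om\in\CC:|y(\om)|<1\}$.

\begin{lem}
\label{lem:descent}
The germ of $A\circ x$ at any point of $U_x$ extends meromorphically to $\CC$, and so does the germ of $B\circ y$ at any point of $U_y$.
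\end{lem}

\begin{proof}
For $\om\in U_x$, let $R_x(\om)>0$ be the radius, possibly infinite, of the largest open disc centered at $\om$ to which the germ of $A\circ x$ at $\om$ extends meromorphically. Define $R_y$ on $U_y$ in the same way. By \eqref{eq:sym}, \eqref{eq:functional} and the meromorphy of $xy$,
\begin{equation}
\label{eq:radii}
 R_x(-\om)=R_x(\om),\qquad R_y(\om_3-\om)=R_y(\om),\qquad R_x=R_y\text{ on }U_x\cap U_y.
\end{equation}
The sets $\{|x|\leq\theta\}$ and $\{|y|\leq\theta\}$ are compact modulo $\Lambda$. So for some $\varepsilon>0$, their closed $\varepsilon$-neighborhoods lie in $U_x$ and $U_y$, respectively.

We claim that if a finite number $R$ is a value of $R_x$ or $R_y$, then so is $R-\varepsilon$. As all values are positive, this proves the lemma. By symmetry we may assume that $R=R_x(\om)$.

Suppose first that $|x(\om)|\leq\theta$. Then $R>\varepsilon$, and the extended germ coincides with $A\circ x$ near the closed disc of radius $\varepsilon$ around $\om$. By maximality of $R$, the circle of radius $R$ around $\om$ contains a point across which there is no meromorphic continuation. Moving $\om$ a distance $\varepsilon$ towards it, we reach a point where $R_x=R-\varepsilon$.

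Suppose now that $\theta<|x(\om)|<1$. Then $\min(|y(\om)|,|y(-\om)|)\leq\theta$. This follows from Lemma~\ref{lem:root} and \eqref{eq:roots} if $a(x(\om))\neq0$, and by continuity otherwise. By \eqref{eq:radii}, $R$ is then the value of $R_y$ at a point where $|y|\leq\theta$, and the previous argument applies to $R_y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuation}]
Let $r_x$ and $r_y$ be the extensions of the germs of $A\circ x$ and $B\circ y$ at $\om_0\in U_x\cap U_y$. Equation \eqref{eq:sum} holds near $\om_0$ by \eqref{eq:functional}, hence everywhere. Since $\om_0\in I_x\cap I_y$, we have $r_x=A\circ x$ on $I_x$ and $r_y=B\circ y$ on $I_y$. These intervals are centered at $0$ and $\om_3/2$, so \eqref{eq:rsym} follows from \eqref{eq:sym}. The path of Proposition~\ref{prop:elliptic} lies in $U_x$, so $r_x=A\circ x$ near $\om_0+\om_1$ as well. Thus $r_x$ is $\om_1$-periodic, and by \eqref{eq:sum} so is $r_y$.
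\end{proof}

\subsection{Increment over the period $\om_2$}
Define
\begin{equation}
\label{eq:g}
 g(\om)=r_x(\om)-r_x(\om-\om_2)=r_y(\om-\om_2)-r_y(\om).
\end{equation}
The two expressions agree by \eqref{eq:sum}.

\begin{prop}
\label{prop:g}
The function $g$ is elliptic with periods $\om_1,\om_3$, and it has a pole.
\end{prop}

\begin{proof}
Applying \eqref{eq:rsym} to the first and to the second expression in \eqref{eq:g}, we get
\begin{equation*}
 g(\om_2-\om)=-g(\om)=g(\om_2+\om_3-\om).
\end{equation*}
So $g$ has the period $\om_3$ in addition to $\om_1$, and if it is constant, it is zero. But for $\om\in J$, Equations \eqref{eq:sum} and \eqref{eq:intervals} and Lemma~\ref{lem:escape} give
\begin{align*}
 g(\om)&=x(\om)y(\om)-r_y(\om)-r_x(\om-\om_2)\\
 &=x(\om)y(\om)-B(y(\om))-A(x(\om))>0.
\end{align*}
Hence $g$ is not constant, and it has a pole by Liouville's theorem.
\end{proof}

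\section{Nature of $x\mapsto Q(x,0)$ and $y\mapsto Q(0,y)$}
\label{sec:nature}

Let $D=\dot x^{-1}\,\dd/\dd\om$, so that $D^nr_x=A^{(n)}\circ x$ near $\om_0$. By analytic continuation, $A$ is holonomic if and only if there are polynomials $P_0,\ldots,P_m$, with $P_m\neq0$, such that
\begin{equation}
\label{eq:ode}
 \sum_{n=0}^mP_n(x(\om))\,D^nr_x(\om)=0\qquad\text{on }\CC.
\end{equation}
We write both proofs below for $A$. Those for $B$ are obtained by replacing $x,r_x,g$ with $y,r_y,-g$.

\subsection{Rational $\om_2/\om_3$}

\begin{thm}
\label{thm:rational}
If $\om_2/\om_3$ is rational, then $x\mapsto Q(x,0)$ and $y\mapsto Q(0,y)$ are holonomic.
\end{thm}

\begin{proof}
Let $k\om_3=\ell\om_2$ with positive integers $k,\ell$, and let $F$ be the field of elliptic functions with periods $\om_1,\ell\om_2$. It contains $x$ and is stable under $D$. A field of elliptic functions has finite degree over the subfield generated over $\CC$ by any non-constant element \cite[\S8]{Fo}, so $F$ is a finite extension of $\CC(x)$. By Proposition~\ref{prop:g}, $F$ contains
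\begin{equation*}
 G(\om)=\sum_{n=0}^{\ell-1}g(\om-n\om_2)=r_x(\om)-r_x(\om-\ell\om_2).
\end{equation*}
If $G=0$, then $r_x\in F$. Otherwise $r_x/G$ is $\om_1$-periodic and increases by $1$ under the shift by $\ell\om_2$, so that $D(r_x/G)\in F$. In both cases $F+Fr_x$ is stable under $D$. This space has finite dimension over $\CC(x)$, which yields a relation \eqref{eq:ode}.
\end{proof}

\subsection{Irrational $\om_2/\om_3$}

\begin{thm}
\label{thm:irrational}
If $\om_2/\om_3$ is irrational, then neither $x\mapsto Q(x,0)$ nor $y\mapsto Q(0,y)$ is holonomic.
\end{thm}

\begin{proof}
Let $\om_*$ be a pole of $g$. For each $n\in\ZZ$, $\om_*+n\om_3$ is a pole of $g$ too, so by \eqref{eq:g}, $r_x$ has a pole in the class $\om_*+n\om_3+\Lambda$. These classes are distinct, because $\om_1$ is not real and $\om_2/\om_3$ is irrational.

Suppose that \eqref{eq:ode} holds. At a point where $x$ is finite and $\dot x\,P_m(x)\neq0$, the function $r_x$ has no pole, since otherwise the term $n=m$ would have a pole of higher order than all the other terms. The remaining points form finitely many classes modulo $\Lambda$. This is a contradiction.
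\end{proof}

\section{Infinite group case}
\label{sec:infinite}

We now let $z$ vary, so that $T=\ln(1/z)$ ranges over $\oi{T_0,\infty}$ with $T_0=\ln|\cS|$.

\begin{prop}
\label{prop:ratio}
The ratio $\om_3/\om_2$ is a real-analytic function of $z\in\oi{0,1/|\cS|}$. If the group $\langle\xi,\eta\rangle$ is infinite, this function is not constant.
\end{prop}

\begin{proof}
\textit{Step 1: analyticity.} The leftmost point of the oval solves the system $L=T$, $L_v=0$, whose Jacobian there is $L_uL_{vv}\neq0$. It thus depends analytically on $T$, and the solution $(u,v)$ of \eqref{eq:flow} is analytic in $(T,\om)$. The times $\om_2/2$ and $\om_3/2$ are the first positive zeros of $\dot u$ and $\dot v$. All real zeros of these functions are simple, since $\ddot u=-L_uL_{vv}\neq0$ where $\dot u=0$, and $\ddot v=-L_vL_{uu}\neq0$ where $\dot v=0$. By the implicit function theorem, $\om_2$ and $\om_3$ are analytic in $T$.

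\medskip

\noindent\textit{Step 2: a constant ratio is a ratio of areas.} Assume that $\om_3/\om_2$ is a constant $\rho$. Differentiating $L(u,v)=T$ with respect to $T$ and using \eqref{eq:flow}, we get $\dot v\,\partial_Tu-\dot u\,\partial_Tv=1$. So the map $(T,\om)\mapsto(u,v)$ preserves area. Let
\begin{equation*}
 C_T=\{T_0<L<T\},\qquad C_T^-=C_T\cap\{L_u<0,\ L_v<0\}.
\end{equation*}
The area of $C_T$ is $\int_{T_0}^T\om_2$, and by \eqref{eq:negative} that of $C_T^-$ is $\int_{T_0}^T\om_3/2$. Hence
\begin{equation}
\label{eq:areas}
 \rho=2\area(C_T^-)/\area(C_T)\qquad\text{for all }T>T_0.
\end{equation}

\medskip

\noindent\textit{Step 3: this ratio is rational.} Shrink both sets by the factor $T$ and let $T\to\infty$. By \eqref{eq:LN}, $T^{-1}C_T$ lies in the bounded polygon $\Pi=\{N<1\}$, and it contains any given non-zero point of $\Pi$ once $T$ is large. Next, put
\begin{equation*}
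 M_1=2u+\max_{(1,j)\in\cS}jv-\max_{(-1,j)\in\cS}jv,\qquad
 M_2=2v+\max_{(i,1)\in\cS}iu-\max_{(i,-1)\in\cS}iu.
\end{equation*}
The sign of $L_u(Tu,Tv)$ is that of
\begin{equation*}
 \sum_{(1,j)\in\cS}e^{T(u+jv)}-\sum_{(-1,j)\in\cS}e^{T(-u+jv)}.
\end{equation*}
If $M_1(u,v)\neq0$, this is the sign of $M_1(u,v)$ for large $T$. The same holds for $L_v$ and $M_2$. Each of $M_1,M_2$ vanishes only on two half-lines. So by dominated convergence, \eqref{eq:areas} gives
\begin{equation}
\label{eq:polygons}
 \rho=2\area(\Pi^-)/\area(\Pi),\qquad \Pi^-=\Pi\cap\{M_1<0,\ M_2<0\}.
\end{equation}
In each quadrant, $\Pi$ and $\Pi^-$ are bounded sets defined by finitely many linear inequalities with integer coefficients. Their areas are therefore rational, and so is $\rho$.

\medskip

\noindent\textit{Step 4: the group is finite.} Write $\rho=\ell/k$ with positive integers $k,\ell$. By \eqref{eq:shift}, applied for every $z$, the rational map $(\eta\xi)^k$ fixes each point of the non-empty open set $\{x>0,\ y>0,\ S(x,y)>|\cS|\}\subset\RR^2$. It is thus the identity, and $\langle\xi,\eta\rangle$ is finite.
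\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cH$ be the set of $z\in\oi{0,1/|\cS|}$ for which $\om_2/\om_3$ is rational. Statements (i) and (ii) are Theorems~\ref{thm:rational} and~\ref{thm:irrational}. By Proposition~\ref{prop:ratio}, the ratio is continuous and is constant on no open subinterval. On each such subinterval it therefore takes both rational and irrational values, so $\cH$ and its complement are dense.
\end{proof}

\begin{rem}
For $\cS=\{(-1,0),(-1,1),(0,1),(1,-1)\}$, the polygon $\Pi$ has vertices $(-1,0)$, $(0,1)$, $(2,1)$, $(-1,-2)$ and area $4$, while $\Pi^-$ has vertices $(0,0)$, $(-1,-1)$, $(-1,-2)$ and area $1/2$. The quotient in \eqref{eq:polygons} equals $1/4$. This agrees with the limit $\om_2/\om_3\to4$ as $z\to0$, which is computed for this model in \cite[Section 7.4]{KR} from elliptic integrals.
\end{rem}

\end{document}
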